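\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\height}{{\sf ht}}
\newcommand{\wt}{{\sf wt}}

\begin{document}

\title{Parameter Removal for Total Deterministic\\ Macro Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A macro tree transducer is a top-down tree transducer whose states carry
accumulating parameters. Sometimes the parameters are only a convenience, and
the same translation can be realized without them. We prove that this is
decidable. Our algorithm takes an arbitrary total deterministic macro tree
transducer, decides whether it is equivalent to a deterministic top-down tree
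transducer with regular look-ahead, and constructs one if so. Nothing is assumed
about copying, erasing, or the ranks of the symbols. It follows that the same
question is decidable for attributed and for MSO definable tree translations,
and that the equivalence of a macro tree transducer with a given top-down tree
transducer is decidable.
\end{abstract}

\section{Introduction}

Macro tree transducers~\cite{EV85} are first-order functional programs that
recurse on an input tree and may collect output in parameters. They subsume
attributed tree transducers and the tree translations that are definable in
monadic second-order logic (MSO)~\cite{FV98,EM99}. Without parameters they are
top-down tree transducers, which are much better understood: with regular
look-ahead, the deterministic ones are closed under composition~\cite{Eng77} and
have a decidable equivalence problem~\cite{Esik,EMS09}. We write \emph{mtt} for
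a total deterministic macro tree transducer with regular look-ahead, and
\emph{dtla} for an mtt without parameters.

Consider, for instance, the mtt with the rules
\[
\begin{array}{rcl}
q(a(x),y) &\to& q(x,f(y,y)),\\
q(b(x),y) &\to& f(q(x,y),q(x,y)),\\
q(e,y) &\to& y,
\end{array}
\]
started with $y=e$. The $b$'s of the input build the output from the top, and the
$a$'s build it from the bottom. The result is the full binary tree whose height
is that of the input, so the parameter is not needed. If $f(y,y)$ is changed into
$f(y,e)$, then the two constructions no longer fit together, and the parameter is
needed. Can the two situations be told apart in general?

Engelfriet, Maneth, and Seidl state this as an open problem at the end of their
paper on look-ahead removal~\cite{EMS16}. It is stated again by Gallot, Maneth,
Nakano, and Peyrat~\cite{GMNP}. We solve it (Theorem~\ref{th:main}):
\emph{it is decidable whether an mtt is equivalent to a dtla, and if so, such a
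dtla can be constructed.}

Our method studies the \emph{value function} $V$ of the mtt $M$. A configuration
of $M$ is an input tree together with an unfinished computation of one branch of
the output. Its value is the output subtree that remains to be produced. After a
normalization from~\cite{GMNP}, configurations are trees over a finite alphabet,
so $V$ is again a tree translation. Suppose that $M$ is equivalent to a dtla. We
show that $V$ is then realized by a dtla too. This yields a certificate for a
positive answer, because a dtla for $V$ can be checked against the single steps
of $M$, with no equivalence test for mtts. We also show that $V$ depends on an
input subtree only through a look-ahead state and $B$ output trees, where the
look-ahead automaton and the number $B$ can be computed from $M$. This yields a
certificate for a negative answer.

The idea behind the bound $B$ is an exchange. Suppose that $M$ produces much
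output in an input subtree, and afterwards much output in the context above it.
A dtla meets these two parts of the input in the opposite order. So the output
must be periodic, in the sense that it arises by iterating a substitution. Then
progress of $M$ in the subtree can be traded for a shorter context, and only
boundedly many situations need to be remembered. The difficulty is that the
dtla, whose size is unknown, forces periodicity only for inputs in which a loop
is repeated very often. We have to extrapolate from those inputs back to the
input that was not pumped. For this we view trees as elements of a skew field and
show that pumping gives linear recurrent sequences that can be run backwards.

Section~\ref{sec:prelim} collects the linear algebra. Section~\ref{sec:mtt}
defines mtts, their configurations, and the ways in which we cut and pump them.
Section~\ref{sec:ladders} introduces the periodic sets of trees, called ladders.
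Section~\ref{sec:pump} proves the extrapolation lemma.
Section~\ref{sec:exchange} proves the exchange and derives the bound $B$. The
algorithm is given in Section~\ref{sec:main}.

\subsubsection*{Related Work.}
For strings, the corresponding question is whether a two-way transducer is
equivalent to a one-way transducer. Filiot, Gauwin, Reynier, and
Servais~\cite{FGRS} proved this decidable, and Baschenis, Gauwin, Muscholl, and
Puppis~\cite{BGMP} gave an elementary algorithm. The principle that loops used in
the wrong order force periodic output comes from these papers. Maneth and
Vu~\cite{MV} reduced the case of attributed tree transducers with \emph{monadic
output} to the string case. Our Lemma~\ref{lm:fork} is a version of their single
path property. For general mtts the problem is decidable under origin
semantics~\cite{FMRT}, where each output node must be produced at the same input
node by both transducers. That excludes the example above. Linear size increase
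is decidable for mtts~\cite{EM03}, and so are linear height and linear
size-to-height increase~\cite{GMNP}. The last two are necessary for equivalence
to a dtla. Definability in subclasses of the dtlas is studied
in~\cite{EMS16,MS20,MSV}.

We regard an mtt as a machine that walks on its input and follows one output
branch. This view is developed by Dartois, Nguy\~{\^e}n, and Peyrat~\cite{DNP}.
Linear algebra over a skew field was used by Harju and Karhum\"aki~\cite{HK} to
decide the equivalence of deterministic multitape automata. The use of largest
common prefixes in Lemma~\ref{lm:char} follows~\cite{EMS09,EMS16}.

\section{Preliminaries}\label{sec:prelim}

The set of trees over a ranked alphabet $\Delta$ is $\T_\Delta$, and $\height(t)$
is the height of $t$. A \emph{term} is a tree that may have variables at its
leaves, and $t[t_1,\dots,t_n]$ is the result of substituting $t_i$ for all
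occurrences of the $i$th variable. A \emph{branch} is a string of pairs
$(\delta,i)$, where $\delta\in\Delta$ and $i$ is a child number for $\delta$. If
the branch $\pi$ describes the labels and directions of a path from the root of
$t$, then $t/\pi$ is the subtree to which it leads. Otherwise $t/\pi$ is
undefined. A \emph{complete branch} of $t$ is a branch that leads to a leaf,
followed by the label of that leaf. For a nonempty branch $\rho$ we put
\[
|t|_\rho=\max\{k\mid t/\rho^k\text{ is defined}\}.
\]

The ring of polynomials over $\mathbb{Q}$ in noncommuting variables can be
embedded in a skew field $\DD$~\cite{Neu}. We identify a tree with the sum of its
complete branches, and hence with an element of $\DD$. For every term $t$ there
are $\lambda_i\in\DD$ such that
$t[t_1,\dots,t_n]=\lambda_0+\sum_{i}\lambda_it_i$ for all trees $t_i$. Linear
combinations always have their coefficients on the left. The skew field occurs
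in the proofs only, not in the algorithm.

A sequence $(a_n)_{n\in\Nat}$ in $\DD$ is \emph{recurrent} if $a_n=uS^nv$ for a
row $u$, a column $v$, and an \emph{invertible} matrix $S$ over $\DD$. This
formula also extends the sequence to negative $n$. A \emph{recurrence} is a
tuple $(\lambda_0,\dots,\lambda_r)$ with $\lambda_0\neq0$. It \emph{annihilates}
the sequence if $\sum_i\lambda_ia_{n+i}=0$ for all $n$.

\begin{lemma}\label{lm:rec}
\begin{enumerate}
\item[(1)] A sequence is recurrent if and only if some recurrence annihilates it.
\item[(2)] Linear combinations of recurrent sequences are recurrent. A recurrent
sequence that is eventually zero is zero everywhere.
\item[(3)] For finitely many recurrent sequences $a$ and a number $m$, one
recurrence annihilates all constant sequences and all sequences
$n\mapsto a_{j+\alpha n}$ with $j\in\Nat$ and $0\leq\alpha\leq m$.
\end{enumerate}
\end{lemma}
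\begin{proof}
The rows $uS^i$ are linearly dependent, and multiplying a dependency by a power
of $S^{-1}$ makes $\lambda_0\neq0$. Conversely, the companion matrix of a
recurrence is invertible. This gives (1). For (2), use direct sums of matrices,
and note that a recurrence determines $a_n$ from the later members. For (3),
apply the first argument to the direct sum of the matrices $S^\alpha$ and the
matrix $(1)$.
\qed
\end{proof}

We use (2) constantly, in the following form: a linear equation between recurrent
sequences that holds for large $n$ holds for $n=0$.

For an alphabet $\Gamma$, a function $\varphi:\Gamma^*\to\DD$, and
$u\in\Gamma^*$, let $(\partial_u\varphi)(v)=\varphi(uv)$. A space of such
functions is \emph{invariant} if it is closed under all $\partial_u$.

\begin{lemma}\label{lm:lin}
Let $\cM$ be an invariant space of dimension at most $B$, and let $\varphi\in\cM$.
\begin{enumerate}
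\item[(1)] The span of $\{\partial_u\varphi\mid|u|\geq n\}$ is the same for all
$n\geq B$. This also holds in a quotient of two invariant spaces, if the quotient
has dimension at most $B$.
\item[(2)] Let $y\in\Gamma^*$. Every sequence $n\mapsto\varphi(y^{B+n}v)$ is
recurrent. Moreover, there is a linear map $E_y:\cM\to\cM$ such that
$n\mapsto\varphi(y^nv)$ is recurrent if and only if $(E_y\varphi)(y^nv)=0$ for
all $n$.
\item[(3)] Suppose that for all $v_1,v_2\in\Gamma^*$ and $y\in\Gamma^+$ we have
$\varphi(v_1y^nv_2)=0$ for large $n$. Then $\varphi(v)=0$ whenever $|v|\geq B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The spans decrease, and each determines the next one.

(2) By Fitting's lemma, $\cM$ is the direct sum of a space on which
$\partial_y^B=0$ and one on which $\partial_y$ is invertible. Let $E_y$ be the
projection on the first, and use Lemma~\ref{lm:rec}(2).

(3) The functions that satisfy the hypothesis form an invariant subspace. By (2),
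$\partial_y$ is nilpotent on it for every $y\in\Gamma^+$. Levitzki's theorem
(see~\cite{Kap}) states that in a semigroup of nilpotent endomorphisms of a space
of dimension at most $B$ over a skew field, every product of $B$ elements is
zero. So $\partial_v\varphi=0$ for $|v|\geq B$.
\qed
\end{proof}

\section{Macro Tree Transducers}\label{sec:mtt}

An mtt $M$ has ranked input and output alphabets $\Sigma$ and $\Delta$, a total
deterministic bottom-up look-ahead automaton, and finitely many states. Each
state has a number of parameters, and the initial state has none. For every
state $q$, input symbol $a$, and look-ahead states $p_1,\dots,p_k$ there is
exactly one rule
\[
q(a(x_1\!:\!p_1,\dots,x_k\!:\!p_k),y_1,\dots,y_m)\to\zeta .
\]
The right-hand side $\zeta$ is built from output symbols, the parameters $y_j$,
and calls $q'(x_i,\zeta_1,\dots,\zeta_n)$. Rewriting with these rules defines a
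total function $\T_\Sigma\to\T_\Delta$. Two mtts are \emph{equivalent} if they
define the same function.

A \emph{run} of $M$ computes one branch of the output. It has a \emph{head} on an
input node, and for that node and each of its ancestors it stores a position in
a right-hand side. It starts at the root, with the rule of the initial state. A
step depends on the position stored at the head.
\begin{itemize}
\item At $\delta\in\Delta$, the run chooses a child $i$ of the position, outputs
the symbol $(\delta,i)$, and goes to that child. If $\delta$ has rank $0$, it
outputs $\delta$ and ends.
\item At $q'(x_i,\dots)$, the head crosses the edge to the $i$th child and starts
the rule of $q'$ there. This is a \emph{call} of $q'$.
\item At $y_j$, the head crosses the edge to the parent and goes to the $j$th
parameter argument of the call stored there. This is a \emph{return} through $y_j$.
\end{itemize}
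The outputs of the maximal runs are the complete branches of the output tree.
Note that what happens during a call does not depend on earlier visits to the
subtree, and that what happens after a call depends only on the parameter through
which it returned.

The mtt is \emph{finite-nesting} if the number of calls that a run makes to one
node is bounded. In the terms of~\cite{GMNP}, the calls to the hole of an input
context are nested to bounded depth. We use the following result of that paper,
which is obtained there through the depth proper normal form.

\begin{proposition}[\cite{GMNP}]\label{pr:gmnp}
It is decidable whether the height of the output of an mtt is linearly bounded in
the size of the input. If it is, then an equivalent finite-nesting mtt, and its
nesting bound, can be computed.
\end{proposition}

Every dtla satisfies such a linear bound. This justifies the following convention.

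\medskip\noindent
{\bf Convention.} From now on $M$ is an mtt whose runs cross each input edge at
most $d$ times. A number is called \emph{computable} if it can be computed from
$M$, $d$, and the arguments that are indicated. The number of steps of a run at
one input node has a computable bound.

\subsubsection{Configurations.}
A \emph{configuration} $c$ is an input tree together with a run that has not
ended, its \emph{history}. We encode it by labeling each node with the look-ahead
states of its children and the list of the steps made at it. The configurations
then form a regular set of trees over a finite alphabet. A \emph{continuation} of
$c$ is a sequence of further steps. The \emph{value} $V(c)$ is the tree whose
complete branches are the outputs of the maximal continuations. If $c'$ is
reached from $c$ with output $\pi$, then $V(c')=V(c)/\pi$.

The \emph{interface} of an edge consists of the look-ahead state below it and the
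sequence of calls and returns that have crossed it. Cutting an edge divides a
configuration $C\sigma$ into a \emph{context} $C$ and a \emph{subtree} $\sigma$,
each with its part of the history. The part between two edges on a path is a
\emph{segment}. The path through a segment or context is its \emph{spine}, and
the rest consists of \emph{side trees}. Contexts, subtrees, and segments are
called \emph{pieces}. A head that is about to cross a cut edge belongs to the
piece that it leaves. As usual for crossing sequences, pieces that are glued
along equal interfaces form a configuration. Whenever we write $C\sigma$, the
interfaces are supposed to be equal.

A \emph{loop} is a segment that does not contain the head and has the same
interface at both ends. A word over a set of loops with a common interface is
identified with the loop obtained by stacking its letters, from top to bottom.
A \emph{family} $c[v]$ is obtained by inserting a variable word $v$ at a fixed
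edge with that interface.

\subsubsection{Types.}
A \emph{move} in a piece is a possible further stay of the head in it. It starts
with an entry through a cut edge, or at the current position if the piece
contains the head. It finishes with an exit or with the end of the run. We only
consider moves after which no edge has been crossed more than $d$ times.

Fix a morphism $\mu$ from output strings to a finite monoid that separates the
empty string from all others. The \emph{behaviour} of a piece consists of its
interfaces and the set of records of its moves. The \emph{record} of a move
consists of its entry, its exit, the $\mu$-image of its output, and the behaviour
of the piece afterwards. This recursion has depth at most $2d+1$. The \emph{type}
of a piece is its behaviour together with the behaviour that it has when its
history is erased. There are finitely many types, and the type of a composition
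of pieces can be computed from the types of the parts. The definition immediately
gives the following.

\medskip\noindent
{\bf Replacement principle.} If a piece of a configuration is replaced by a piece
of the same type, then every continuation of the old configuration has a
counterpart in the new one. The counterpart is identical outside the piece, and
makes moves with the same records inside it.
\medskip

Unless we say otherwise, $\mu$ only tests for emptiness. We use two refinements.
For the \emph{$n$-exact type}, $\mu$ gives the first $n$ symbols of a string. If
every continuation outputs fewer than $n$ symbols in a piece, then replacing the
piece by one of the same $n$-exact type preserves the value.

For a nonempty branch $\rho$, the \emph{$\rho$-run} from $c$ is the unique
continuation that follows $\rho\rho\rho\cdots$ until a different output label
appears. Its \emph{phase} is its current position in~$\rho$. For the
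\emph{$\rho$-type}, $\mu$ also tells, for each starting phase, whether a string
follows $\rho\rho\rho\cdots$ and to which phase, and if not, whether it first
deviates in a label or in a direction. For these types the counterpart of the
$\rho$-run is the $\rho$-run.

A set of loops is \emph{homogeneous} if they all have the same idempotent type,
and \emph{$\rho$-homogeneous} if this holds for their $\rho$-types. All nonempty
words over the set then have that type. By Ramsey's theorem, among computably
many edges on a path there are $n+1$ that cut out $n$ consecutive homogeneous
loops. This holds for every~$\mu$.

\subsubsection{Drifts.}
Fix a direction, downward or upward, so that every loop has a \emph{near} and a
\emph{far} edge. A \emph{pass} through a loop is a sequence of moves that starts
at the near edge, finishes at the far edge, makes all crossings of the near edge
before all crossings of the far edge, and results in a loop again. A \emph{drift}
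consists of passes that a run makes through consecutive homogeneous loops, such
that all passes have the same sequence of records and the resulting loops are
homogeneous. It is \emph{productive} if the passes have output. Its \emph{stop}
is the configuration in which the head first reaches the far edge of the last loop.

Passes with the same records fit together in any order. So the passes of a drift
may be repeated, rearranged, or mixed with other passes that have these records,
if the input is changed accordingly. The output between the first arrivals at the
far edges of two consecutive loops depends only on their two passes. Hence, if a
sequence of passes is repeated, then the output from the first arrival at the end
of one copy to the first arrival at the end of the next is a fixed branch. We
call it the \emph{trace} of the sequence.

Edges on a path are crossed \emph{monotonically} if, in one of the two
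directions, all crossings of each edge precede all crossings of the next.

\begin{lemma}\label{lm:drift}
For all $\mu$ and $n$ there is a computable $m$ with the following properties.
\begin{enumerate}
\item[(1)] If a part of a run crosses $m$ edges monotonically, then it contains a
drift through $n$ loops that are delimited by some of these edges.
\item[(2)] If a part of a run has output at, or in the side trees of, $m$ nodes of
a path, then it contains a productive drift through $n$ loops on that path.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Omit the two outer edges. Colour each pair of edges with the type of the
segment between them and the records of the moves made in it, and apply Ramsey's
theorem.

(2) By the Erd\H{o}s--Szekeres theorem there are many output steps whose nodes on
the path are strictly monotone in time. Between the $i$th of them and the next,
choose an edge $e_i$ and a time $t_i$ at which it is crossed. Colour a triple
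$i<j<k$ by whether $e_i$ is crossed during $[t_j,t_k]$ and whether $e_k$ is
crossed during $[t_i,t_j]$. On a large monochromatic set both answers are no,
because no edge is crossed more than $d$ times. Between the first and the last
time of this set, every second edge of the set gives a sequence that is crossed
monotonically, with output between any two of its edges. Now apply (1).
\qed
\end{proof}

We end this section with a first necessary condition.

\begin{lemma}\label{lm:fork}
There is a computable $K_0$ with the following property. Call a subtree
\emph{heavy} if the history has output more than $K_0$ symbols in it. If $M$ is
equivalent to a dtla, then no configuration has two disjoint heavy subtrees.
\end{lemma}
\begin{proof}
If there are many output steps in a subtree, then it has a path with output at,
or in the side trees of, many nodes. So there is a computable $K'$ such that among
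more than $K'$ output steps, one lies in a loop. We may require it to be a loop
also at a given earlier moment. Suppose that there are two disjoint heavy
subtrees, and consider the first moment $t$ at which one of them has more than
$K'$ output symbols. It contains a loop with output up to $t$. If $K_0$ is large
enough, then the other one contains a loop with output only after $t$. Repeat
these loops $m$ and $n$ times, respectively. The output of the history then has
length at least $m+n$. Its part up to $t$ has length at least $m$ and does not
depend on $n$.

Let $N$ be an equivalent dtla. Let $h$ exceed the height of what $N$ outputs
outside the two subtrees, for any look-ahead states. Restrict $m$ and $n$ to
infinite sets on which the look-ahead states of $N$ at the two subtrees are
constant, and on which the first $h$ output symbols form a constant branch $\pi$.
The output subtree at $\pi$ is produced by $N$ from one of the two subtrees. So it
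depends only on $m$ or only on $n$. But its height is at least $m+n-h$.
\qed
\end{proof}

\section{Ladders and Rays}\label{sec:ladders}

A sequence of trees is \emph{iterated} if, apart from finitely many initial
members, it is the interleaving of finitely many sequences of the form
$n\mapsto u\tau^n\theta$. Here $u$ is a term over finitely many variables, $\tau$
substitutes such terms for the variables, and $\theta$ substitutes trees. A
\emph{ladder} is the set of all subtrees of the members of an iterated sequence.
Every finite union of ladders and finite sets is contained in a ladder.

A \emph{$\rho$-ray} is an iterated sequence $\ell$ with $|\ell(j)|_\rho=j$ and
$\ell(j+1)/\rho=\ell(j)$ for all $j$. A set of trees is \emph{$\rho$-tame} if it
is contained in the union of a finite set and finitely many $\rho$-rays. For
instance, the full binary trees over $f$ and $e$ form a ladder, and also a
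$\rho$-ray for $\rho=(f,1)$.

\begin{lemma}\label{lm:ladder}
Let $\cL$ be a ladder, and let $\pi$ and $\rho\neq\varepsilon$ be branches.
\begin{enumerate}
\item[(1)] If $\ell$ is iterated, then $j\mapsto\ell(j)/\pi$ is recurrent from
some index on, where undefined members are read as $0$.
\item[(2)] The set $\cL/\rho^k=\{t/\rho^k\mid t\in\cL\}$ is $\rho$-tame for some $k$.
\item[(3)] There is a number $h$, depending only on $\cL$, with the following
property. If $t_n\in\cL$, $\height(t_n)\to\infty$, and $\height(t_n/\pi)>h$ for
all $n$, then $\height(t_n/\pi)\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
By renaming variables we may use a single $\tau$ and $\theta$. After replacing
$\tau$ by a power, every variable is either mapped to a nonvariable term by
$\tau$, or to variables by all powers of $\tau$.

(1) A sequence $u\tau^n\theta$ is given by the powers of a matrix over $\DD$, so
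it is eventually recurrent by Fitting's lemma. In $u\tau^{|\pi|}$, the branch
$\pi$ leads to a subterm, or meets a wrong label, or meets a variable of the
second kind. In the first case we get a sequence of the same form, and in the
others an eventually periodic one. Interleaving preserves eventual recurrence by
Lemma~\ref{lm:rec}.

For (2) and (3), let $Z$ be the set of nonvariable subterms of the terms $u$ and
of the images of $\tau$. Put $t(z,n)=z\tau^n\theta$ for $z\in Z$. For $n\geq1$, the
$i$th child of $t(z,n)$ is an image of $\theta$, or it is $t(z',n-\epsilon)$, where
$z'$ and $\epsilon\in\{0,1\}$ depend only on $z$ and $i$. This makes $Z$ a
partial deterministic automaton on branches. If $z$ reaches a cycle, then
$\height(t(z,n))\geq n$. Otherwise that height is bounded. Hence there is an $h$
such that every tree of $\cL$ of height greater than $h$ is some $t(z,n)$, with
$n\geq 1$ and $z$ reaching a cycle, and such that its subtrees of height greater
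than $h$ are found by running the automaton. Following $\pi$ decreases $n$ by at
most $|\pi|$, which proves (3).

After reading $\rho^{|Z|}$, the automaton is in a state $z$ that is fixed by some
$\rho^p$ with $p>0$. Then $t(z,n)/\rho^p=t(z,n-q)$ for large $n$ and a fixed $q$,
and $q>0$ because trees are finite. So almost all $t(z,n)$ lie on $q$ rays. This
proves (2).
\qed
\end{proof}

We may always enlarge a $\rho$-tame set $S$ so that it is closed under
$t\mapsto t/\rho$. It has only finitely many members $t$ with a given value of
$|t|_\rho$. Two rays that differ at one index differ at all larger ones. So $S$
has a \emph{threshold} $j_0$ such that its rays are recurrent from index $j_0$ on,
and every $t\in S$ with $|t|_\rho\geq j_0$ lies on exactly one of them. In
particular, if $t\in S$ and $|t/\rho^k|_\rho\geq j_0$, then $t$ and $t/\rho^k$ lie
on the same ray.

The next lemma describes how the value moves along a ray when loops are inserted.

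\begin{lemma}\label{lm:ray}
Let $c[\cdot]$ be a family over a $\rho$-homogeneous set $\Gamma$.
\begin{enumerate}
\item[(1)] There is an additive \emph{weight} $\wt:\Gamma^*\to\Nat$, zero on all
letters or positive on all letters, with the following property. For
$u,v\in\Gamma^+$, the $\rho$-run from $c[uwv]$ outputs $|\rho|\cdot\wt(w)$ symbols
in $w$, and $|V(c[uwv])|_\rho=|V(c[uv])|_\rho+\wt(w)$.
\end{enumerate}
Suppose moreover that all values of the family lie in a $\rho$-tame set $S$.
\begin{enumerate}
\item[(2)] If the weights are zero and $|u|,|v|\geq3$, then no continuation of
$c[uwv]$ has output in $w$, and $V(c[uwv])$ does not depend on $w$.
\item[(3)] There is an $n_0$, depending only on $S$ and $\rho$, such that if the
weights are positive and $|u|,|v|\geq n_0$, then all $V(c[uwv])$,
$w\in\Gamma^*$, lie on one ray of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At an edge between two letters, the $\rho$-types of the two sides do not
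depend on the edge or on the word. Hence neither does the sequence of crossings
of the $\rho$-run, with their phases. This sequence determines what the run does
in an inner letter, and what it does before the first and after the last such
edge. The run cannot end in an inner letter. Each member of the sequence is once
an entry and once an exit of that letter, so the length of the output in it is a
multiple of $|\rho|$. Whether it is zero is determined by the type.

(2, 3) Fix $u_0,v_0\in\Gamma^+$. For $Y\in\Gamma^+$, let $c'_Y$ be the
configuration on the $\rho$-run from $c[u_0Yv_0]$ just after its last move in $Y$
that has output. If there is no such move, let $c'_Y=c[u_0Yv_0]$. By the
replacement principle, the phase at $c'_Y$ and the remaining output of the
$\rho$-run do not depend on $Y$. Since $S$ is tame, $V(c'_Y)$ takes only finitely
many values.

Let $Y=Y_1wY_2$ with three nonempty factors, and suppose that a continuation of
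$c'_Y$ has output in $w$. For $Y_1w^nY_2$, every copy of $w$ is the middle of
three factors of the same types. So every copy produces a node of the value, which
therefore has at least $n$ nodes. This is impossible. Thus no continuation has
output in $w$, and $V(c'_Y)$ does not depend on $w\in\Gamma^+$. Moving one letter
of $u$ into $w$ covers the empty word. This proves~(2).

For (3), divide a word into five nonempty factors. Whether the last output of the
$\rho$-run in the second factor precedes its last output in the fourth is
determined by the types, and so is the same for all such divisions. Hence, after
$c'_Y$, the $\rho$-run has output in all but three letters of $u_0$, or in all but
three letters of $v_0$. Continue from $c'_Y$ to the next multiple of $\rho$. If
$n_0$ is large, then we reach a tree that is beyond the threshold of $S$ and does
not depend on $w$. This tree determines the ray.
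\qed
\end{proof}

\section{Pumping in a Ladder}\label{sec:pump}

We now show that, when all values lie in a ladder, the effect of pumping can be
extrapolated backwards. The essential point is that the number $K(b)$ does not
depend on the ladder, nor on the part of the configuration outside the variable word.

\begin{lemma}\label{lm:pump}
For every $b$ there is a computable $K(b)$ with the following property. Let
$c[\cdot]$ be a family over a homogeneous set $\Gamma$. Suppose that all values
$V(c[v])$ lie in a ladder $\cL$, and that no continuation of any $c[v]$ outputs
more than $b$ symbols in one letter of $v$. Then for all $z,w\in\Gamma^*$ with
$|z|\geq K(b)$, the sequence $l\mapsto V(c[(zw)^lz])$ is recurrent.
\end{lemma}
\begin{proof}
By moving the last letter of $z$ into $c$, we may assume that the variable word
is followed by a letter of $\Gamma$. Let $\cD$ be the set of configurations that
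are reachable from some $c[v]$. Their values lie in $\cL$. We call the letters of
$v$, with any later history, \emph{cells}.

The \emph{potential} of a configuration in $\cD$ is the maximal number of times
that a continuation crosses the lower edge of $v$. A \emph{peak} is a call that is
made at the upper edge of a cell, crosses the lower edge of that cell, and
returns. Every peak lowers the potential. To see this, erase the histories, which
do not affect the call. The cell then behaves like the segment from its upper
edge to the lower edge of $v$, and the subtree below the cell behaves like the
subtree below $v$. So the same call could have crossed the lower edge of $v$ and
returned through the same parameter. The same continuations would then have been
possible.

A \emph{zone} is a family of configurations in $\cD$, over a homogeneous set
$\Gamma'$ of loops made of cells, in which the head is about to enter the variable
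word. The potential $p$ is the same for all nonempty words. The \emph{rank} of the
zone is $2p$ if the head enters from above, and $2p+1$ if it enters from below. By
induction on $r$ we compute $K_r\geq3$ such that the conclusion of the lemma holds
for zones of rank at most $r$ and $|z|\geq K_r$. It then holds for every family in
which each first entry into the variable word gives such a zone, because the value
of the family is a fixed term in the values of these zones. So we can take
$K(b)=K_{2d+1}+1$.

Consider a zone of rank $r$, and let $K'=K_{r-1}$, with $K_{-1}=3$. Since
$(zw)^lz=z(wz)^l$, we may write words in the direction in which the head enters.
Again we may assume that the variable word is followed by a letter of $\Gamma'$.
Call a continuation a \emph{sweep} as long as it crosses the edges of the cells of
the zone monotonically. The induction hypothesis applies to
\begin{enumerate}
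\item[(a)] a part of the word that has not yet been entered, once the
continuation has ceased to be a sweep;
\item[(b)] a part that the head has left through its far edge, once the head has
also traversed the next cell.
\end{enumerate}
Indeed, in case (a) a peak is completed before the part is entered. The same is
true in case (b) for a downward zone. In case (b) for an upward zone, the part is
entered from above and the potential has not increased.

\smallskip
\emph{Step 1: reduction to stops.}
Choose $m$ by Lemma~\ref{lm:drift}(1) such that a sweep through $m$ letters
contains a drift through $K'+1$ loops that are words over $\Gamma'$. Put
$K''=m+K'$. Suppose that a sweep has $(zw)^lz$ ahead of it, with $|z|\geq K''$.
Follow each continuation until it ends, ceases to be a sweep, or reaches the stop
of such a drift within the first $m$ letters of $z$. This writes the value as a
term, independent of $l$, in the values of the configurations reached. Those
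where the sweep has ceased give recurrent sequences by (a). It remains to treat
the stops.

Fix a stop. Write $z=z_1z_2z_3$, where $z_2$ carries the drift, and put
$X=z_3wz_1z_2$. The word ahead of the stop is $X^lz_3$. We can prolong the drift
through $X$: choose a pass with the right records through $z_3wz_1$, and then
repeat the passes through $z_2$. Let $V(k,l,v)$ be the value of the stop after the
drift has been prolonged through $k$ copies of $X$, with $X^lv$ still ahead. If
$\rho$ is the trace of the passes through $X$, then
\begin{equation}\label{eq:shift}
V(k,l+1,v)/\rho=V(k+1,l,v).
\end{equation}
By (b), with the first $K'$ loops of the drift in the role of $z$,
\begin{equation}\label{eq:back}
k\mapsto V(k,l,v)\text{ is recurrent.}
\end{equation}
Our task is to show that $l\mapsto V(0,l,z_3)$ is recurrent. If $\rho$ is empty,
then $V(0,l,v)=V(l,0,v)$ and we are done. So let $\rho$ be nonempty.

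By (\ref{eq:shift}) and Lemma~\ref{lm:ladder}(2), all $V(k,l,v)$ with $k$ large
lie in one $\rho$-tame set $S$. Choose $e$ such that the $e$th power of the
inserted loop has an idempotent $\rho$-type. If $k$ and $\height(V(k+l,0,v))$ are
large, then by Lemma~\ref{lm:ray} we have $V(k+l+ie,0,v)=\ell(j+\alpha i)$ for all
$i$. Here $\ell$ is a ray of $S$, $j$ is beyond the threshold, and $\alpha\geq0$ is
bounded in terms of $X^e$. By (\ref{eq:shift}),
$V(k,l+ie,v)=\ell(j+l+(\alpha+e)i)$. So Lemma~\ref{lm:rec}(3) gives numbers
$k_0,h_0$ and a recurrence $\lambda$ such that
\begin{equation}\label{eq:big}
\sum_i\lambda_iV(k,l+ie,v)=0
\quad\text{if }k\geq k_0\text{ and }\height(V(k+l,0,v))\geq h_0 .
\end{equation}
These data depend only on $\cL$ and on the passes through $X$.

\smallskip
\emph{Step 2: sweeps that owe much output.}
Fix a stop obtained by applying Step~1 at the entry of the zone. Consider all
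configurations, on all words, in which a sweep that continues from this stop first
reaches the end of a letter, including the stop itself. Each of them defines a
function $F$, which maps the word ahead of the head to the value. Its
\emph{track} is the part of the input from the last cell of $z_2$ up to the head.
All these configurations are identical before the track. Call $F$ \emph{large} if
some continuation outputs more than $H$ symbols in the track. This does not depend
on the word ahead. A cell contributes at most $b$ symbols. So by Ramsey's theorem
we can compute $H$ such that the track of a large $F$ contains a word $y$ of $K'$
homogeneous loops, made of cells and avoiding the last cell, in each of which some
continuation has output.

Let $\cG$ be the invariant space of all functions $\varphi$ such that
$l\mapsto\varphi(u(z'w')^lz'v)$ is recurrent whenever $|z'|\geq K''$. We claim that
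every large $F$ lies in $\cG$.

Follow the continuations of $F$ through $u$, using (a) when the sweep ceases, and
apply Step~1 to $z'$ and $w'$. Only the stops with nonempty trace need an
argument. For such a stop, use the notation of Step~1, and let $V_n(k,l,v)$ be the
value when $y$ is replaced by $y^{n+1}$. It is recurrent in $n$ by (b), and
(\ref{eq:shift}) and (\ref{eq:big}) hold for it with the same data. With
$y^{n+1}$ in place of $y$, the value of $F$ has at least $n$ nodes, since each copy
of $y$ produces one. The tree $V_n(k,l,v)$ is a subtree of that value, at a branch
that does not depend on $n$, and it has height at least $l$. By
Lemma~\ref{lm:ladder}(3), for large $l$ its height tends to infinity with $n$. For
large $k$ it lies in $S$, so $|V_n(k,l,v)|_\rho$ tends to infinity as well. By
(\ref{eq:shift}) we conclude that $\height(V_n(k,0,v))\to\infty$ for every large
$k$.

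Hence, for large $k$ and any $l$, the equation $\sum_i\lambda_iV_n(k,l+ie,v)=0$
holds for large $n$. So it holds for $n=0$, and then for $k=0$ by (\ref{eq:back}).
By Lemma~\ref{lm:rec}(1), $l\mapsto V(0,l,v)$ is recurrent. This proves the claim.

\smallskip
\emph{Step 3: the remaining sweeps.}
A function $F$ that is not large is determined by the $(H+1)$-exact type of its
track. So there is a computable bound $B$ on the number of these functions. Let
$\cM$ be spanned by $\cG$ and all the functions $F$. Following the continuations
of $F$ through one letter, and using (a), we see that $\cM$ is invariant. By
Step~2, $\cM/\cG$ has dimension at most $B$.

Return to the fixed stop, with nonempty trace, and fix $l$. The function
$\varphi(v)=\sum_i\lambda_iV(0,l+ie,v)$ lies in $\cM$. The productive drift can be
prolonged through every letter of $v$, so $\height(V(k,0,v))\geq|v|-1$. By
(\ref{eq:big}) and (\ref{eq:back}), $\varphi$ therefore vanishes on all
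sufficiently long words. By Lemma~\ref{lm:lin}(1), $\partial_u\varphi\in\cG$ for
$|u|\geq B$. If moreover $|z'|\geq K''$, then $n\mapsto\varphi(u{z'}^{n+1})$ is
recurrent and eventually zero. So $\varphi(v)=0$ whenever $|v|\geq B+K''$. This
holds for every $l$. Hence $l\mapsto V(0,l,z_3)$ is recurrent if
$|z_3|\geq B+K''$, and we can take $K_r=m+B+K''+1$.
\qed
\end{proof}

\section{Tame Subtrees and Their Exchange}\label{sec:exchange}

\noindent
{\bf Convention.} In this section we assume that $M$ is equivalent to a dtla $N$.
Ladders and tame sets may depend on $N$, but computable numbers do not.
\medskip

A subtree $\sigma$ that contains the head is \emph{$\rho$-tame} if the set of all
values $V(C\sigma)$ is $\rho$-tame. A loop has \emph{level} at most $h$ if every
edge on its spine, the two ends included, has been crossed at least $d-h$ times.
We will prove the following property by induction on $h$, with a computable $B$.
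\begin{itemize}
\item[] $\mathrm{R}(h,B)$: Let $\Gamma$ be a set of loops of level at most $h$, and
let $\sigma_0$ be a heavy subtree, all with the same interface. Then the functions
$v\mapsto V(Cv\sigma_0)$ on $\Gamma^*$, for all contexts $C$, span a space of
dimension at most $B$.
\end{itemize}
This space is invariant. In Section~\ref{sec:stops} we show that the property
makes the stops of long drifts tame. In Section~\ref{sec:exch} we exchange one
tame subtree for another. In Section~\ref{sec:bound} we use this to reach the next
level.

\subsection{Tame Stops}\label{sec:stops}

Apart from Lemma~\ref{lm:fork}, the next lemma is the only place where we look at $N$.

\begin{lemma}\label{lm:transfer}
Let $\sigma_k$ be obtained by inserting $X^k$ at a fixed edge of a subtree
$\sigma_0$ that contains the head, where $X$ is a loop. Let $\rho$ be nonempty.
Suppose that for every $C$ the output of the history of $C\sigma_k$ ends with
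$\rho^k$, and that $k\mapsto V(C\sigma_k)$ is recurrent. Then $\sigma_0$ is
$\rho$-tame.
\end{lemma}
\begin{proof}
The look-ahead of $N$ is eventually periodic on the copies of $X$. So the output
of each state of $N$ on the input tree of $\sigma_k$ is an iterated sequence in
$k$. Let $\cL$ be a ladder that contains these trees, and let $S=\cL/\rho^m$ be
$\rho$-tame. Fix $C$. The part of the output that $N$ produces in $C$ has bounded
height. Hence $V(C\sigma_k)\in S$ for large $k$.

Let $X^e$ have an idempotent $\rho$-type. By Lemma~\ref{lm:ray}(1),
$|V(C\sigma_{ie})|_\rho=\alpha i+\beta$ for $i\geq2$, where $\alpha$ has an upper
bound that does not depend on $C$, and $\beta\geq-2\alpha$. If $\alpha=0$, then by
Lemma~\ref{lm:ray}(2) the sequence $V(C\sigma_{ie})$ is eventually constant. It is
therefore constant, and $V(C\sigma_0)\in S$. Otherwise, by Lemma~\ref{lm:ray}(3),
$V(C\sigma_{ie})=\ell(\alpha i+\beta)$ for large $i$ and a ray $\ell$ of $S$. Then
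$V(C\sigma_0)=\tilde\ell(\beta)$, where $\tilde\ell$ extends the recurrent tail of
$\ell$ to all integers. If $\beta$ is beyond the threshold, then this tree lies on
$\ell$. Only finitely many pairs $(\ell,\beta)$ remain.
\qed
\end{proof}

Consider a type of loops, a sequence of records, and a number $h\leq d$. If some
productive pass with these data results in a loop of level at most $h$, then we
fix one and call it a \emph{sample pass}. The sample passes are finite in number
and can be computed, because these are regular properties. A drift is \emph{fine}
if it is productive and its resulting loops are $\rho_0$-homogeneous for the trace
$\rho_0$ of every sample pass. With a suitable $\mu$, Lemma~\ref{lm:drift}(2)
yields fine drifts.

\begin{lemma}\label{lm:stop}
Assume $\mathrm{R}(h,B)$, and put $p=B+K_0+1$. Let $\sigma$ be a subtree at the stop
of a fine drift inside it, with $2p+1$ passes that result in loops of level at
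most $h$. Then $\sigma$ is $\rho$-tame, where $\rho$ is the trace of the last
$p+1$ passes.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of resulting loops. Let $Y$ result from the corresponding
sample pass, and let $\rho_0$ be its trace. Fix a context for $\sigma$. Keep the
last, unfinished pass and the lowest $K_0+1$ finished ones, and let $c[v]$ be the
stop with the other loops replaced by $v\in(\Gamma\cup\{Y\})^*$. The subtree below
$v$ is heavy. It suffices to prove the following.
\begin{itemize}
\item[$(*)$] For all $X\in\Gamma^+$ and all $u,v\in\Gamma^*$ of length at least
$B$, the sequence $l\mapsto V(c[uX^lv])$ is recurrent.
\end{itemize}
Indeed, repeating the last $p+1$ passes is an insertion of this form, made after
the first $p$ passes. So Lemma~\ref{lm:transfer} applies.

We call the side of $X^l$ that the drift traverses first the \emph{earlier} side.
It is $u$ for a downward drift and $v$ for an upward drift. We will show that the
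sequence in $(*)$ is recurrent if $v=v_1y^nv_2$, with $y\in\Gamma^+$, and $|u|$ and
$n$ are large. For a downward drift, the bound on $n$ will not depend on $u$. For
an upward drift, the bound on $|u|$ will not depend on $v$.

This implies $(*)$, as follows. By $\mathrm{R}(h,B)$, the functions
$F_u(v)=V(c[uv])$ on $\Gamma^*$ span an invariant space of dimension at most $B$. By
Lemma~\ref{lm:lin}(2), $(E_XF_u)(v)=0$ for the pairs $u,v$ just described. For a
downward drift, apply Lemma~\ref{lm:lin}(1) to $u$ and then Lemma~\ref{lm:lin}(3)
to $v$. For an upward drift, apply them in the opposite order. In both cases
$(E_XF_u)(v)=0$ whenever $|u|,|v|\geq B$. This gives $(*)$ by Lemma~\ref{lm:lin}(2).

So let $v=v_1y^nv_2$. Consider the moment at which the drift first gets through the
lowest $p+1$ copies of $y$, and the subtree that starts with these copies. Of the
$p$ finished copies, $K_0+1$ make a heavy subtree and $B$ remain. By
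$\mathrm{R}(h,B)$ and Lemma~\ref{lm:lin}(2), inserting further copies gives a
recurrent sequence in every context. By Lemma~\ref{lm:transfer}, the subtree is
tame at that moment. Hence all values from that moment on lie in one ladder $\cL$,
whatever word over $\Gamma\cup\{Y\}$ stands above these copies. Lemma~\ref{lm:pump}
thus applies to that word, with a number $K$ that depends only on the finite set
$\Gamma\cup\{Y\}$.

Choose a factor $z$ of length $K$ on the later side of $X^l$, above those $p+1$
copies. In the order of the drift, replace $z$ by $z(wz)^k$, where $w$ consists of
$n_0$ letters of $\Gamma$ followed by $Y^m$. The numbers $m$ and $n_0$ are chosen
below. Let $W(k,l)$ be the resulting value. By Lemma~\ref{lm:pump} it is recurrent
in $k$.

For $k\geq1$, let $c'$ be the configuration in which the drift first gets through
the last factor $Y^m$. For a suitable $m$, the value $V(c')$ lies in a
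$\rho_0$-tame set $S$ that does not depend on the part of the variable word
traversed before that factor. For a downward drift this follows from the argument
just given, with $Y$ in place of $y$. For an upward drift we keep the lowest
$p+1$ copies of $y$, and what is below them, fixed, and take $S=\cL/\rho_0^{m-1}$
by Lemma~\ref{lm:ladder}(2). Choose $n_0\geq3$ for $S$ by Lemma~\ref{lm:ray}. We
have $W(k,l)=V(c')/\pi$, where $\pi$ does not depend on $k$, on $l$, or on the
earlier side.

Now let the earlier side be long, and apply Lemma~\ref{lm:ray} to $c'$ and the
word over $\Gamma$ that surrounds $X^l$. Either $V(c')$ does not depend on $l$, or
$V(c')=\ell(j+\alpha l)$ for a ray $\ell$ of $S$. In the second case $\alpha$ is
bounded in terms of $X$, and $j$ grows with the length of the earlier side,
uniformly in $k$. By Lemmas~\ref{lm:ladder}(1) and~\ref{lm:rec}(3), one recurrence
then annihilates $l\mapsto W(k,l)$ for all $k\geq1$. Since $W$ is recurrent in
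$k$, it also does so for $k=0$.
\qed
\end{proof}

\subsection{The Exchange}\label{sec:exch}

For a nonempty branch $\rho$, choose a smallest loop of each $\rho$-type. Let
$A(\rho)$ be the factorial of a computable bound on the number of steps that a run
can make in one of them.

Let $\sigma_1$ and $\sigma_2$ be heavy $\rho$-tame subtrees such that $\sigma_2$ is
reached from $\sigma_1$, without leaving the subtree, with a nonempty output
$\pi$. We say that they \emph{match} if their $\rho$-runs both end inside the
subtree, or both return from it through the same parameter after outputs whose
lengths are congruent modulo $A(\rho)\cdot|\rho|$.

\begin{lemma}\label{lm:exchange}
There is a computable $H(\rho,\pi)$ with the following property. If $\sigma_1$ and
$\sigma_2$ match, and some continuation of $C\sigma_2$ outputs more than
$H(\rho,\pi)$ symbols in $C$, then
\[
V(C\sigma_2)=V(C'\sigma_1)
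\]
for a context $C'$ that depends only on $C$, $\rho$, $\pi$, and the $\rho$-types
and $\pi$-types of $\sigma_1$ and~$\sigma_2$.
\end{lemma}
\begin{proof}
Since $\sigma_i$ is heavy, Lemma~\ref{lm:fork} gives a computable bound $b_0$ on
the output of a run at one spine node of a context together with its side trees.

We first note that there is a computable function $\beta$ with the following
property, for every context $C$ and $i=1,2$. If the $\rho$-run from $C\sigma_i$
outputs at most $b$ symbols in a stretch of the spine of $C$ with its side trees,
then every continuation outputs at most $\beta(b)$ symbols there. Otherwise
Ramsey's theorem would give seven consecutive $\rho$-homogeneous loops in which the
$\rho$-run has no output, while some continuation has output in the middle one.
This contradicts Lemma~\ref{lm:ray}(2).

So we can choose $H(\rho,\pi)$ to make the output of the $\rho$-run from
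$C\sigma_2$ in $C$ as long as we wish. In particular this run returns from
$\sigma_2$. Then the $\rho$-run from $\sigma_1$ returns too, and after returning
the two runs agree, in every context. Thus
\[
\kappa=|V(C\sigma_1)|_\rho-|V(C\sigma_2)|_\rho
\]
is the same for all contexts, and it is a multiple of $A=A(\rho)$.

Let $e$ be such that the $e$th power of every loop has an idempotent $\pi$-type.
Put $f(b)=2K(\beta(b+A))+Ae+2$, with $K$ from Lemma~\ref{lm:pump}. If
$H(\rho,\pi)$ is large enough, then for some $b$ the spine of $C$ contains $f(b)$
consecutive $\rho$-homogeneous loops, in each of which the $\rho$-run outputs at
least one and at most $b$ symbols. To see this we use Simon's
theorem~\cite{Simon}: for a morphism to a finite semigroup, every word has a
factorization tree, of height bounded linearly in the size of the semigroup, in
which the children of any node of degree greater than two all have the same
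idempotent image. We apply it to the spine and the $\rho$-types, with a zero for
products that do not fit. Put $b_{i+1}=(f(b_i)+2)b_i$. If the total output is
large, then some node has output greater than $b_{i+1}$ while each of its children
has output at most $b_i$. Its children give the loops, after those without output
have been merged with a neighbour.

Let $\Gamma$ consist of these loops and the chosen smallest loop $Y$ of their
$\rho$-type. Keep the first and the last of the loops fixed, and let $C[v]$ be the
context with $v\in\Gamma^*$ between them. The families $C[\cdot]\sigma_1$ and
$C[\cdot]\sigma_2$ have the same positive weights, and $\alpha=\wt(Y)$ divides $A$.
For long $u$ and $v$, the two $\rho$-runs from $C[uwv]\sigma_i$ reach a common value
beyond the threshold of a common tame set. So by Lemma~\ref{lm:ray} all values
$V(C[uwv]\sigma_i)$ lie on one ray, and
\begin{equation}\label{eq:trade}
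V(C[uwv]\sigma_2)=V(C[uw'v]\sigma_1)\quad\text{if }\wt(w')=\wt(w)-\kappa .
\end{equation}

Next we bound $\kappa$. Put $t_n=V(C[uY^nv]\sigma_1)$ and $\delta=\kappa/\alpha$. By
(\ref{eq:trade}), $t_n/\pi=t_{n-\delta}$ for large $n$. Trees are finite, so
$\delta>0$, and $|t_n|_\pi=|t_{n-\delta}|_\pi+1$. By Lemma~\ref{lm:ray}(1) for the
branch $\pi$, it follows that $e/\delta$ is the weight of $Y^e$ with respect to
$\pi$, which is an integer. Hence $0<\kappa\leq Ae$. It also follows that $\kappa$
depends only on the data listed in the lemma: for two matching pairs with the same
types, take $u$ and $v$ long enough for both, and they give $Y^e$ the same weight.

Write $C=C[zwz']$ with $|w|=Ae$ and $|z|=|z'|=K(\beta(b+A))$. Among any $\alpha$
letters there is a nonempty set whose weight is a multiple of $\alpha$. So we can
delete from $w$ letters whose total weight is a multiple of $\alpha$ and at least
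$\kappa$. Adding copies of $Y$, we obtain $w'$ with $\wt(w')=\wt(w)-\kappa$.
Equation~(\ref{eq:trade}) holds for $u=z^{m+1}$ and $v={z'}^{n+1}$ when $m$ and $n$
are large. Both families satisfy the hypotheses of Lemma~\ref{lm:pump} with the
bound $\beta(b+A)$, so both sides are recurrent in $m$ and in $n$. The equation
therefore holds for $m=n=0$, and we take $C'=C[zw'z']$.
\qed
\end{proof}

\subsection{The Bound}\label{sec:bound}

\begin{lemma}\label{lm:bound}
\begin{enumerate}
\item[(1)] For every $h\leq d$ there is a computable $B_h$ such that
$\mathrm{R}(h,B_h)$ holds.
\item[(2)] One can compute a number $B$ and a partition of the subtrees into
finitely many regular classes, with the following property. On each class there
are tree-valued functions $r_1,\dots,r_B$ such that for every context $C$ that fits
the class there is a term $t_C$ with
$V(C\sigma)=t_C[r_1(\sigma),\dots,r_B(\sigma)]$ for all $\sigma$ in the class.
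\end{enumerate}
\end{lemma}
\begin{proof}
Loops of level $0$ are never entered again, so $B_0=1$. We prove the induction
step of (1) together with (2). For (1), let $\sigma$ range over the subtrees
$v\sigma_0$ and assume $\mathrm{R}(h-1,B_{h-1})$. For (2), let $\sigma$ range over
all subtrees, assume $\mathrm{R}(d,B_d)$, and disregard all references to $\sigma_0$.

Consider a further part of a run that stays inside $\sigma$. If it outputs $K_1$
symbols outside $\sigma_0$, for a suitable computable $K_1$, then
Lemma~\ref{lm:drift}(2) gives a fine drift to which Lemma~\ref{lm:stop} applies.
In case (2) any path will do. In case (1) the side trees of $v$ contribute
boundedly many symbols each, by Lemma~\ref{lm:fork}. So the drift is found on the
spine of $v$, and it results in loops of level at most $h-1$. At its stop the
subtree is $\rho$-tame, with $|\rho|\leq K_1$. Now skip $K_0+1$ output symbols to
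make the subtree heavy, and take many such parts, separated by output. By the
pigeonhole principle two of the stops match. Thus there is a computable $K_2$ such
that every part of a run that stays inside $\sigma$ and outputs $K_2$ symbols
outside $\sigma_0$ contains two matching stops.

In case (1) the run visits $\sigma_0$ at most $d+1$ times. So, after increasing
$K_2$, we may require that it does not visit $\sigma_0$ between the two stops. In
both cases, then, $|\rho|,|\pi|\leq K_2$. Let $H$ be the maximum of the
corresponding numbers $H(\rho,\pi)$.

The \emph{unfolding} of $\sigma$ is the tree of all extensions of its history that
occur in configurations. They continue the current call at the root of $\sigma$,
if there is one, and go on with further calls. The nodes of the unfolding are the
output steps and the calls and returns at the root. We prune it in two ways.
\begin{itemize}
\item A visit to $\sigma_0$ is contracted to one node, labeled with the state
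called, or marked as the visit in progress. It has one child for each parameter
through which the visit can return. For that child we fix one run that does so.
\item Each branch is cut off at the second member of the first such pair of
matching stops. The new leaf is labeled with $\rho$, $\pi$, and the $\rho$-types and
$\pi$-types at both stops. It gets a pointer to the node that follows the first stop.
\end{itemize}
The resulting labeled tree, together with the interface of $\sigma$, is a
\emph{profile} of $\sigma$. Its depth and degree are bounded, so the number of
possible profiles has a computable bound. We choose one profile for each $\sigma$,
and these choices define the classes.

Fix a class. For a node $a$ of its profile, let $\sigma_a$ be $\sigma$ with the
history extended up to $a$. For a context $C$ that fits, put
$f_{C,a}(\sigma)=V(C\sigma_a)$. The following equations hold on the whole class.
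\begin{enumerate}
\item[(i)] If $a$ is an output step or a visit to $\sigma_0$, then $f_{C,a}$ is a
fixed term in the functions $f_{C,a'}$, for the children $a'$ of $a$.
\item[(ii)] If the head is outside $\sigma_a$, then we follow the runs in $C$ up to
their next call of the subtree. This writes $f_{C,a}$ as a term in functions
$f_{C',a'}$.
\item[(iii)] Let $a$ be a leaf with a pointer to $a'$. If some continuation outputs
more than $H$ symbols in $C$, then $f_{C,a}=f_{C',a'}$ by Lemma~\ref{lm:exchange}.
This condition depends only on $C$ and the profile.
\end{enumerate}
In the remaining case at such a leaf, $f_{C,a}$ is determined by $a$ and the
$(H+1)$-exact type of $C$. Let $r_1,\dots,r_B$ be these functions. Their number has
a computable bound.

Rewriting with (i)--(iii) terminates. To see this, evaluate at one $\sigma$ of the
class. No rewriting step increases the height of the value, and passing an output
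symbol decreases it. Steps (i) and (ii) follow a run. After each step (iii) an
output symbol is passed before the next one, because $\pi$ is nonempty. Hence
every $f_{C,a}$ is a term in $r_1,\dots,r_B$.

In case (1) it follows that $v\mapsto V(Cv\sigma_0)$ is a linear combination of the
characteristic functions of the classes and of the functions $r_i$, extended by
zero. This gives $B_h$.

In case (2) we have to make the classes regular. That $\sigma$ has a given profile
means that there are boundedly many runs in it with prescribed outputs, types,
drifts, and traces, and that certain $\rho$-runs have the same outcome and congruent
lengths. Tameness need not be mentioned, since it follows from
Lemma~\ref{lm:stop}. Runs are labelings over a finite alphabet, so this is
effectively MSO definable, and hence regular. Order the profiles and choose for
each $\sigma$ its first one.
\qed
\end{proof}

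\section{The Main Result}\label{sec:main}

We no longer assume that $M$ is equivalent to a dtla. Extend $V$ to all trees over
the alphabet of configurations, by giving a new value $\bot$ to the trees that are
not configurations. In this section, contexts and subtrees are arbitrary ones over
that alphabet.

The number $B$ and the regular classes of Lemma~\ref{lm:bound}(2) are defined from
$M$ alone, so they can be computed in any case. Trees without a profile form an
additional class. Refine this partition to a congruence of finite index that also
recognizes the set of configurations. Consider two conditions.
\begin{enumerate}
\item[(F)] No configuration has two disjoint heavy subtrees.
\item[(G)] For every congruence class $p$ there are tree-valued functions
$r_1,\dots,r_B$ on $p$ such that for every context $C$ there is a term $t_C$ with
$V(C\sigma)=t_C[r_1(\sigma),\dots,r_B(\sigma)]$ for all $\sigma\in p$.
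\end{enumerate}
By Lemmas~\ref{lm:fork} and~\ref{lm:bound}, both hold if $M$ is equivalent to a
dtla. We now prove a converse.

\begin{lemma}\label{lm:char}
If {\rm(F)} and {\rm(G)} hold, then $V$ is realized by a dtla.
\end{lemma}
\begin{proof}
Consider a tree-valued function $g$ on a class $p$, and the largest common prefix
of its values. The \emph{components} of $g$ are the functions
$\sigma\mapsto g(\sigma)/\pi$, where $\pi$ leads to a node at which this prefix is
cut off. Thus $g$ is a term in its components. Let $R_p$ be the set of components
of all functions $\sigma\mapsto V(C\sigma)$ on $p$. By (G) they are components of
$r_1,\dots,r_B$, so $R_p$ is finite. For each $r\in R_p$ fix $C_r$ and $\pi_r$ with
$r(\sigma)=V(C_r\sigma)/\pi_r$. Since $r$ is not constant, $C_r\sigma$ is a
configuration.

Let $\sigma=a(\sigma_1,\dots,\sigma_k)\in p$. The output of a run in $C_r$ and at
the root of $\sigma$ is bounded. So there is an $h$, valid for all $r$ and
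$\sigma$, such that a continuation of $C_r\sigma$ along a branch $\pi_r\pi$ with
$|\pi|=h$ makes some $\sigma_i$ heavy. By (F), this continuation and all its
extensions output at most $K_0$ symbols in each other $\sigma_j$.

Let the look-ahead compute the congruence class and the $n$-exact type, where
$n>|\pi_r|+h+K_0$ for all $r$. By the replacement principle, $a$ and the look-ahead
states of the $\sigma_j$ determine the top $h$ levels of $r(\sigma)$, and for each
branch $\pi$ of length $h$ they determine such an index $i$. Moreover,
$r(\sigma)/\pi$ does not change when the $\sigma_j$ with $j\neq i$ are replaced by
fixed representatives of their look-ahead states. After that replacement,
$r(\sigma)=V(C'\sigma_i)/\pi_r$ for a fixed $C'$. As a function of $\sigma_i$, the
right-hand side is defined on the whole class $p_i$ of $\sigma_i$, so it is a term
in $R_{p_i}$. Its subtree at $\pi$ is again such a term, or it is
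$r'(\sigma_i)/\pi'$ with $r'\in R_{p_i}$ and $|\pi'|\leq h$.

We take as states the pairs $(r,\pi')$ with $|\pi'|\leq h$. Such a state is to
compute $r(\sigma)/\pi'$ wherever this is defined. The previous paragraph gives its
rules: output the part of the top $h$ levels below $\pi'$, and at depth $h$ put the
terms just described. The remaining rules are arbitrary. Finally, on each class
$p$ the function $V$ is a term in $R_p$, which gives the rules of an initial state.
\qed
\end{proof}

\begin{theorem}\label{th:main}
It is decidable for a given mtt whether it is equivalent to a dtla. If it is, then
such a dtla can be constructed.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{pr:gmnp}. If the height of the output is not linearly
bounded, answer no. Otherwise let $M$ be an equivalent finite-nesting mtt. The
configurations that violate (F) form an effectively regular set. If it is not
empty, answer no. Now run two searches in parallel.

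The first search looks for a dtla $N'$ that realizes $V$. A dtla does so if and only
if it gives $\bot$ outside the configurations and satisfies the following
equations for every configuration $c$. If the next step of $c$ has no output and
leads to $c'$, then $N'(c)=N'(c')$. If it is at an output symbol $\delta$ and leads
to $c_1,\dots,c_k$, then $N'(c)=\delta(N'(c_1),\dots,N'(c_k))$. These equations
determine $V$, by induction on the maximal length of a continuation. The maps
$c\mapsto c'$ and $c\mapsto c_i$ are relabelings realized by dtlas, and the cases
are distinguished by regular properties. Since dtlas are effectively closed under
composition~\cite{Eng77} and their equivalence is decidable~\cite{Esik,EMS09}, the
equations can be tested. If $N'$ is found, we compose it with the relabeling that
maps an input tree to its initial configuration. The result is a dtla equivalent to
$M$, and we output it.

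The second search looks for a class $p$, finitely many trees in $p$, and finitely
many contexts, for which the equations in (G) have no solution. This can be tested,
because $t_C$ must be a prefix of $V(C\sigma)$ with variables at the cut, and
$r_i(\sigma)$ can be taken among the subtrees of the trees $V(C\sigma)$. If the
search succeeds, then (G) fails and we answer no.

Both answers are correct, and it remains to show that one of the searches succeeds.
Suppose that the second does not, and fix $p$. For each $C$ there are finitely many
candidates for $t_C$, as is seen from a single $\sigma\in p$. By K\H{o}nig's lemma
we can choose all $t_C$ such that every finite set of equations has a solution with
these terms. Then $r_i(\sigma)$ is determined, consistently, by any $t_C$ in which
the $i$th variable occurs. So (G) holds. By Lemma~\ref{lm:char} the first search
succeeds.
\qed
\end{proof}

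\begin{corollary}\label{co:more}
\begin{enumerate}
\item[(1)] It is decidable whether an mtt agrees with some dtla on a given regular
set of input trees.
\item[(2)] It is decidable whether an MSO definable tree translation, or the
translation of a total deterministic noncircular attributed tree transducer, is
realized by a dtla.
\item[(3)] It is decidable whether a given mtt and a given dtla are equivalent.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) With look-ahead, both an mtt and a dtla can be made to output a fixed tree
outside the regular set. Change the mtt in this way and apply
Theorem~\ref{th:main}. (2) These translations are effectively realized by
mtts~\cite{EM99,FV98}. (3) If the mtt is equivalent to no dtla, the answer is no.
Otherwise construct such a dtla and compare it with the given one.
\qed
\end{proof}

\section{Conclusion}

We have shown that one can decide whether the parameters of a total deterministic
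macro tree transducer can be removed, regular look-ahead being allowed. As noted
in~\cite{EMS16}, this is what is needed to reduce the corresponding question for
top-down transducers without look-ahead to look-ahead removal for dtlas.

We claim no useful bound on the running time. The number $B$ results from nested
applications of Ramsey's theorem, and the algorithm ends with an exhaustive search.
In view of the string case~\cite{BGMP}, it would be interesting to know whether
there is an elementary algorithm.

The proof uses at several places that a call forgets everything except the
parameter through which it returns. It therefore does not cover the tree-to-tree
Hennie machines of~\cite{DNP}, nor arbitrary compositions of mtts. We also leave
open whether it is decidable if an mtt is equivalent to an attributed tree
transducer, a question that is discussed in~\cite{GMNP}.

\end{document}
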